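\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\nN}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\cl}{\operatorname{cl}}

\title[Monotone Morse flow lines via compact flows]{Monotone Morse flow lines of the expander functional via compact mean convex flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bernstein, Chen and Wang that a strictly unstable asymptotically conical self-expander in $\R^{n+1}$, $2\le n\le 6$, is joined to a stable one by a monotone Morse flow line of the expander functional. The ends of the flow are capped off by a change of weight, so that the regularity theory of compact mean convex flows applies as it stands.
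\end{abstract}

\maketitle

\section{Introduction}\label{IntroSec}

The \emph{expander functional} of a hypersurface $\Sigma\subseteq\R^{n+1}$ is
\[
E[\Sigma]=\int_\Sigma e^{|x|^2/4}\,d\cH^n .
\]
Its formal negative gradient flow is the \emph{expander mean curvature flow} (EMCF)
\begin{equation}\label{EMCF}
\left(\frac{\partial x}{\partial t}\right)^\perp=\mathbf H-\frac{x^\perp}{2},
\end{equation}
and its critical points are the \emph{self-expanders}. A self-expander is \emph{stable} if the second variation of $E$ is nonnegative for compactly supported variations, and \emph{strictly unstable} if none of its components is stable.

Let $\cC$ be a \emph{$C^3$-regular cone}, that is, a cone with vertex $0$ such that $\cC\setminus\{0\}$ is a $C^3$ hypersurface. A self-expander $\Sigma$ is \emph{asymptotic to $\cC$} if $\lambda\Sigma\to\cC$ in $C^2_{loc}(\R^{n+1}\setminus\{0\})$, with multiplicity one, as $\lambda\to0^+$. Asking only for $C^1$ convergence gives the same notion \cite[Proposition 3.3]{BWCompact}. Several self-expanders can be asymptotic to one cone, and Bernstein, Chen and Wang \cite{BCW} showed that every strictly unstable one is the backward limit of an eternal solution of \eqref{EMCF} whose forward limit is stable. The solution may pass through singularities. The next two definitions, taken from \cite{BCW}, list its properties. Weak flows are recalled in Section \ref{WeakSec}, and $\Omega(t)$ denotes the time $t$ slice of a spacetime set $\Omega$.

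\begin{defn}\label{FlowDefn}
Let $\Omega$ be an expander weak flow on the time interval $[T_0,\infty)$ and put $M(t)=\partial\Omega(t)$.
\begin{enumerate}
\item $\Omega$ is \emph{strictly monotone} if $\Omega(t_2)\subseteq\Int\Omega(t_1)$ whenever $t_1<t_2$.
\item $\Omega$ is \emph{asymptotic to $\cC$} if for each $\eps>0$ there is an $R>1$ with the following property. For every $t$, the set $M(t)$ contains the normal graph of a $C^2$ function $h$ on $\cC\setminus B_R$ with $\sum_{j=0}^2|x|^{j-1}|\nabla^j_\cC h|\le\eps$, and this graph contains $M(t)\setminus B_{2R}$.
\item $\Omega$ is \emph{regular} if the sets $M(t)$, $a\le t\le b$, partition $\Omega(a)\setminus\Int\Omega(b)$ for all $a\leq b$, and $t\mapsto\cH^n\llcorner M(t)$ is a unit-regular expander Brakke flow whose singular set has parabolic Hausdorff dimension at most $n-1$.
\item\label{StrongItem} $\Omega$ is \emph{strongly regular} if it is regular and its blow-ups are as follows. Every limit flow $(\tilde\Omega,\tilde\mu)$ has convex slices $\tilde\Omega(t)$, and there is a $T\in[-\infty,\infty]$ such that $\tilde\Omega(t)$ has nonempty interior for $t<T$, has empty interior for $t=T$ and is empty for $t>T$, while $\tilde\mu$ is smooth with multiplicity one for $t<T$. Every tangent flow at a point of $M(t)$ is a static hyperplane or a shrinking $\mathbb S^k\times\R^{n-k}$, $1\le k\le n$.
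\end{enumerate}
\end{defn}

Here \emph{unit-regular} means smooth near each spacetime point of Gaussian density one. A \emph{limit flow} is a limit of parabolic dilations of the sets $\Omega(t)$ and the measures $\cH^n\llcorner M(t)$, by factors tending to infinity, about centers that converge to a point of $\R^{n+1}\times(T_0,\infty)$. It is a \emph{tangent flow} if the center is fixed.

\begin{defn}\label{MorseDefn}
Let $\Sigma_\pm$ be smooth self-expanders asymptotic to $\cC$. A closed set $\Omega\subseteq\R^{n+1}\times\R$ is a \emph{strictly monotone expander Morse flow line from $\Sigma_-$ to $\Sigma_+$} if:
\begin{enumerate}
\item on each interval $[T_0,\infty)$ it is a strongly regular, strictly monotone expander weak flow asymptotic to $\cC$;
\item $\Sigma_-$ is the boundary of $\cl\bigcup_t\Omega(t)$ and $\Sigma_+$ is the boundary of $\bigcap_t\Omega(t)$;
\item $\partial\Omega(t)\to\Sigma_\pm$ in $C^\infty_{loc}(\R^{n+1})$ as $t\to\pm\infty$.
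\end{enumerate}
\end{defn}

By a \emph{region} we mean the closure of an open set that lies on one side of its smooth boundary. The purpose of this paper is to give a simpler proof of the main theorem of \cite{BCW}.

\begin{thm}\label{MainThm}
Let $2\le n\le6$, let $\cC\subseteq\R^{n+1}$ be a $C^3$-regular cone, and let $\Omega_-$ be a region whose boundary $\Sigma_-$ is a strictly unstable self-expander asymptotic to $\cC$. Then there are a smooth stable self-expander $\Sigma_+$ asymptotic to $\cC$ and a strictly monotone expander Morse flow line $\Omega$ from $\Sigma_-$ to $\Sigma_+$ with $\Omega_-=\cl\bigcup_t\Omega(t)$. Moreover, $\bigcap_t\Omega(t)$ contains every closed set $\Omega'\subseteq\Int\Omega_-$ whose boundary is a smooth self-expander.
\end{thm}

\begin{rem}
In \cite{BCW}, $\Omega_-$ is a closed set with boundary $\Sigma_-$. That it is a region is implicit there, since the conclusion forces $\Omega_-=\cl(\Int\Omega_-)$. The assumption in \cite{BCW} that $\partial\Omega'$ is asymptotically conical will not be needed.
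\end{rem}

The main obstacle is that the flow is not compact and its time slices are at distance zero from each other. In \cite{BCW} this is overcome by developing a theory of weak flows generated by spacetime sets and of ``ample'' flows, and then adapting White's proofs \cite{WhiteSize,WhiteNature} to that class. The ancient part of the flow line is constructed separately, using relative entropy and weighted $L^2$ estimates. We need none of this, and we use no result of \cite{BCW}. In particular we bypass, and do not reprove, their intermediate theorem on general expander mean convex initial data.

Our proof rests on the freedom to change the weight $|x|^2/4$ outside a ball. For any weight, the weighted flow is an ordinary mean curvature flow in a warped product, so the theory of compact mean convex flows \cite{WhiteSize,WhiteNature,HH} applies to it. The argument has three steps.
\begin{enumerate}
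\item The forward limit $\Omega_+$ is defined first, as the largest static weak flow inside $\Omega_-$. Two explicit barriers show that it stays off $\Sigma_-$ but approaches it rapidly at infinity.
\item We push $\Sigma_-$ inward on a large ball, close it up, and change the weight near the cap to make it mean convex. The resulting compact flows never cross $\Omega_+$. After a time translation they converge to the entire flow line.
\item On a bounded time interval the ends of the limit form a smooth foliation. We close up all its leaves at once and solve an ordinary differential equation for a weight that makes the closed leaves a flow. The avoidance principle then identifies the limit, on a large ball, with a single compact mean convex flow. This gives strict monotonicity and all the regularity statements together.
\end{enumerate}
Apart from the compact theory and classical elliptic and parabolic theory, we quote only basic properties of weak flows \cite{HWAvoid}, White's local regularity theorem \cite{WhiteLocal} and the Schoen--Simon compactness theorem \cite{SchoenSimon}.

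Several ingredients come from earlier work. The warped product is due to Smoczyk \cite{Smoczyk}. Hershkovits and White \cite{HWEntropy} state the compact theory for flows with a general transport term, and point out that varying this term is useful for unbounded regions. The warped product lets us rely on the Riemannian case alone. Lemma \ref{FlatLem} is an argument of Haslhofer and Kleiner \cite{HK}, and the limit is taken as in Barles and Perthame \cite{BarlesPerthame}. Obtaining a connecting orbit from time translates of monotone orbits is a standard device for order preserving systems \cite{DancerHess}. For mean curvature flow it appears, with perturbation by a first eigenfunction and compact approximation, in \cite{MramorPayne,CCMS,BCW}. Extremal self-expanders similar to $\partial\Omega_+$ and smooth expander mean convex flows were studied in \cite{BWUnique}.

Section \ref{PrelimSec} collects the background and proves a local regularity lemma. Sections \ref{StaticSec} and \ref{ApproxSec} construct $\Omega_+$ and the compact flows. Section \ref{CapSec} contains the capping argument, and Theorem \ref{MainThm} is proved in Section \ref{MorseSec}.

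\section{Preliminaries}\label{PrelimSec}

Write $r=|x|$ and $\phi=r^2/4$, and let $B_R$ be the open ball of radius $R$ about $0$. A \emph{weight} is a smooth function $\psi$ on an open subset of $\R^{n+1}$ or of a flat torus $\T$ of dimension $n+1$. Put $E_\psi[\Sigma]=\int_\Sigma e^\psi\,d\cH^n$. A \emph{$\psi$-flow} is a family of hypersurfaces with normal velocity $\mathbf H-(\nabla\psi)^\perp$. Where $\nabla f\ne0$, set
\[
Q_\psi f=\Delta f-\nabla^2f(\nu,\nu)+\nabla\psi\cdot\nabla f,\qquad\nu=\frac{\nabla f}{|\nabla f|}.
\]
The level sets of $f$ move by $\psi$-flow exactly when $\partial_tf=Q_\psi f$. A region $\{f\ge0\}$, with $\nabla f\neq0$ on its boundary, is \emph{strictly $\psi$-mean-convex} if $Q_\psi f<0$ on the boundary, that is, if $\mathbf H-(\nabla\psi)^\perp$ points strictly inward. When no weight is mentioned it is $\phi$. Thus $Q=Q_\phi$, and the $\phi$-flow is the EMCF.

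\subsection{Weak flows}\label{WeakSec}
A closed spacetime set $Z$ is a \emph{weak $\psi$-flow} if the following hold at each $(x_0,t_0)\in Z$ after the starting time.
\begin{enumerate}
\item[(W1)] $(x_0,t_0)$ is a limit of points of $Z$ at earlier times.
\item[(W2)] If $f$ is smooth, $\nabla f(x_0,t_0)\ne0$, and the restriction of $f$ to $Z\cap\{t\le t_0\}$ has a local maximum at $(x_0,t_0)$, then $\partial_tf\ge Q_\psi f$ at that point.
\end{enumerate}
An \emph{expander weak flow} is a weak $\phi$-flow. This is the local form of the definition by barriers used in \cite{HWAvoid,BCW}, with transport term $-\nabla\psi$. Indeed, (W1) and (W2) are derived from that definition in \cite[\S\S3, 4, 11]{HWAvoid}. Conversely, (W1) rules out a first contact in the interior of a barrier, and (W2), applied to a defining function, is the required inequality at a boundary contact.

The definition is local. Smooth $\psi$-flows are weak $\psi$-flows, and so is any closed set whose spacetime boundary is one. We also use two facts from \cite[\S\S6--9, 11]{HWAvoid}.
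\begin{itemize}
\item \emph{Limits.} The closure of a union of weak $\psi$-flows is a weak $\psi$-flow. So is the upper limit $\limsup Z_i$ of a sequence of them, meaning the set of subsequential limits of points $z_i\in Z_i$.
\item \emph{Avoidance.} Two weak $\psi$-flows in $\T$ that are disjoint at some time are disjoint at all later times.
\end{itemize}

A closed set $S$ is \emph{static} if $S\times\R$ is a weak flow. Equivalently, $Qf\le0$ wherever $f|_S$ has a local maximum and $\nabla f\ne0$. A region $\{g\ge0\}$ is static if $\nabla g\ne0$ and $Qg\ge0$ on its boundary, for example the complement of $B_R$. Any closed set bounded by a smooth self-expander is static. If the slices of a weak flow decrease in time, then their intersection is static, because it gives the limit of the time translates.

\subsection{Compact mean convex flows}
We quote the compact theory in the following weighted form.

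\begin{thm}\label{CompactThm}
Let $\psi$ be a weight on $\T$ and let $K\subseteq\T$ be a strictly $\psi$-mean-convex region. There is a continuous function $w\colon\T\to[0,\infty]$ with $\{w>0\}=\Int K$ such that the sets $K(0)=K$ and $K(t)=\{w\ge t\}$, $t>0$, have the following properties.
\begin{enumerate}
\item\label{C1} $\partial K(t)=\{w=t\}$ for $t>0$, and both $t\mapsto K(t)$ and $t\mapsto\{w\le t\}$ are weak $\psi$-flows.
\item\label{C2} $t\mapsto\cH^n\llcorner\partial K(t)$ is a unit-regular integral Brakke $\psi$-flow, whose spacetime support is the track of $\partial K(t)$ and whose singular set has parabolic Hausdorff dimension at most $n-1$.
\item\label{C3} The limit flows and tangent flows at positive times are as in Definition \ref{FlowDefn}\eqref{StrongItem}.
\item\label{C4} If $t>0$ and $K'$ is a closed set with rectifiable boundary such that $K(t)\subseteq K'\subseteq K$, then $E_\psi[\partial K(t)]\le E_\psi[\partial K']$.
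\item\label{C5} If $n\le6$ and $K(\infty)=\bigcap_tK(t)$, then $\partial K(\infty)$ is a smooth, embedded, stable critical point of $E_\psi$ (possibly empty), and $\partial K(t)$ converges to it smoothly, with multiplicity one or two.
\end{enumerate}
\end{thm}

We call $K(\cdot)$ a \emph{compact flow} with weight $\psi$ and arrival time $w$.

\begin{proof}
When $\psi=0$, these statements are known for the level set flow of a strictly mean convex region in any closed Riemannian manifold, of any dimension $m+1$, with $m$ in place of $n$. The only change is that \eqref{C5} then holds for all $m$, away from a closed singular set of dimension at most $m-7$. Items \eqref{C1} and \eqref{C4} are in \cite[\S3]{WhiteSize}, item \eqref{C2} is in \cite[Theorem 1.1 and \S5]{WhiteSize}, and item \eqref{C5} is in \cite[\S11]{WhiteSize}. Item \eqref{C3} is \cite[Theorem 1]{WhiteNature} for $m<7$ and is extended to all $m$ in \cite{HH}. (It is enough to know \eqref{C4} for $K'\subseteq\Int K$, since $K'$ can be pushed off $\partial K$ by diffeomorphisms that fix $K(t)$ and tend to the identity in $C^1$.)

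Apply this with $m=n+1$ to the region $K\times\mathbb S^1$ in
\[
N=(\T\times\mathbb S^1,\ dx^2+e^{2\psi}d\vartheta^2).
\]
A hypersurface $\Sigma\times\mathbb S^1$ in $N$ has area $2\pi E_\psi[\Sigma]$ and mean curvature vector $\mathbf H-(\nabla\psi)^\perp$. So $K\times\mathbb S^1$ is strictly mean convex. Its level set flow is rotation invariant by uniqueness, and hence has the form $K(t)\times\mathbb S^1$.

Invariant test functions and competitors now give \eqref{C1} and \eqref{C4}. Brakke's inequality in $N$, tested with $\zeta(x)e^{-\psi}$, is the inequality that defines a Brakke $\psi$-flow:
\[
\frac{d}{dt}\int\zeta\,d\mu_t\le\int(\nabla\zeta-\zeta\mathbf H)\cdot\big(\mathbf H-(\nabla\psi)^\perp\big)\,d\mu_t .
\]
Blow-ups in $N$ are the products with $\R$ of blow-ups in $\T$. This gives \eqref{C3} and unit-regularity. Singular sets in $N$ are products with $\mathbb S^1$, so their dimension drops by at least one in $\T$, by Eilenberg's inequality \cite[2.10.25]{Federer}. This completes \eqref{C2}. Finally, if $n\le6$, the singular set in \eqref{C5} is a union of circles and has dimension at most $0$, so it is empty.
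\end{proof}

\subsection{A local regularity lemma}
The following lemma will give smoothness at spatial infinity and near $t=\pm\infty$.

\begin{lem}\label{FlatLem}
There is a $\gamma=\gamma(n)\in(0,\frac1{100})$ with the following property. Let $K(\cdot)$ be a compact flow whose weight equals $\phi$ on a Euclidean ball $B=B_\rho(p)$ with $\rho(1+|p|)\le\gamma$. Let $y=(y',y_{n+1})$ be orthonormal coordinates centered at $p$, let $g(y')$ be a $C^1$ function with $|g|\le\gamma\rho$ and $|Dg|\le\gamma$, and let $t_0\ge1$. Suppose that
\[
B\cap\{y_{n+1}\le-\gamma\rho\}\ \subseteq\ B\cap K(t)\ \subseteq\ B\cap\{y_{n+1}\le g(y')\}\ \subseteq\ K(0)
\]
for $t\in[t_0-\rho^2,t_0]$. Then, in $B_{\rho/2}(p)\times[t_0-\rho^2/4,t_0]$, the set $K(t)$ is the subgraph of a smooth function $h(y',t)$ with $|Dh|+\rho|D^2h|\le\frac1{100}$.
\end{lem}

Interior parabolic estimates then bound all derivatives of $h$ at scale $\rho$.

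\begin{proof}
Take a sequence of counterexamples with $\gamma\to0$ and rescale so that the parabolic ball is $B_1\times[-1,0]$. The gradients of the rescaled weights tend to zero smoothly. Let $\Pi=\{y_{n+1}=0\}$. For a closed ball $B'\subseteq B_1$, apply Theorem \ref{CompactThm}\eqref{C4} to
\[
K'=K(t)\cup\big(B'\cap\{y_{n+1}\le g\}\big).
\]
Outside $B'$ the sets $K'$ and $K(t)$ agree, while $\partial K'\cap B'$ lies in the union of the graph of $g$ and the band $\partial B'\cap\{|y_{n+1}|\le\gamma\}$. Hence, uniformly in $t$,
\begin{equation}\label{AreaEqn}
\cH^n(\partial K(t)\cap B')\le\cH^n(\Pi\cap B')+o(1).
\end{equation}
Fix a small $\eta>0$. By \eqref{AreaEqn} and the localized monotonicity formula, far along the sequence the Gaussian density ratios at points of $B_{3/4}\times[-\frac12,0]$ are less than $1+\eta$ at all scales below a fixed one. Cylinders have density greater than $\sqrt2$, so by Theorem \ref{CompactThm}\eqref{C2} and \eqref{C3} the flows are smooth there. White's local regularity theorem \cite{WhiteLocal} says that such a bound on the density ratios of a smooth flow, with a bounded forcing term, gives interior curvature bounds. So a subsequence converges smoothly on $B_{2/3}\times[-\frac13,0]$ to $\Pi$ with some multiplicity. The multiplicity is at most one by \eqref{AreaEqn}. It is at least one because $\partial K(t)$ separates the top of the ball from the bottom. Thus the conclusion holds far along the sequence, a contradiction.
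\end{proof}

\section{The largest static set}\label{StaticSec}

From here until Section \ref{GeneralSec} we assume the hypotheses of Theorem \ref{MainThm} and, in addition, that $\Sigma=\Sigma_-$ is connected. There are no closed self-expanders, as one sees at a point farthest from the origin. So every component of a self-expander is unbounded.

Let $\nN$ be the unit normal of $\Sigma$ pointing into $\Omega_-$, and let $d$ be the signed distance to $\Sigma$, positive in $\Int\Omega_-$. Since $\Sigma$ is asymptotically conical, $d$ is smooth near $\{|d|\le\delta_0\}$ for some $\delta_0>0$. For large $r$ it is smooth near $\{|d|\le3\}$, and there $|\nabla^2d|\le C/r$ and $\nabla d\cdot\nabla r=o(1)$. If $\kappa_j$ are the principal curvatures at the nearest point of $\Sigma$, the self-expander equation gives
\[
Qd=\Delta d+\frac x2\cdot\nabla d=\Big(\frac12-\sum_j\frac{\kappa_j^2}{1+d\kappa_j}\Big)d .
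\]
Therefore, after decreasing $\delta_0$, there is a $c>0$ with
\begin{equation}\label{DistEqn}
Qd>-cd\ \text{ if }0<d\le\delta_0,\qquad Qd\ge0\ \text{ if }0\le d\le3\text{ and $r$ is large}.
\end{equation}

Instability enters only through the next lemma. For large $R$, the domain $D_R=\Sigma\cap B_R$ is smooth, connected and unstable.

\begin{lem}\label{LensLem}
For each large $R$ there are an $\eps_R>0$ and a smooth function $f_R$ on $\bar D_R$, positive in $D_R$ and zero on $\partial D_R$, such that:
\begin{enumerate}
\item for $0<\eps\le\eps_R$, the vector $\mathbf H-x^\perp/2$ of the normal graph of $\eps f_R$ is nonzero and points to the side determined by $\nN$;
\item if $S\subseteq\Int\Omega_-$ is relatively closed and static in $B_{R+1}$, then $S$ is disjoint from the open set $U_R=\{p+s\nN(p):p\in D_R,\ |s|<\eps_Rf_R(p)\}\supseteq D_R$.
\end{enumerate}
\end{lem}

\begin{proof}
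The linearization of \eqref{EMCF} at $\Sigma$ is $L=\Delta_\Sigma+\frac x2\cdot\nabla_\Sigma+|A|^2-\frac12$. Let $f>0$ be a first Dirichlet eigenfunction on $D_R$, so that $Lf=\mu f$ with $\mu>0$. For $f_R=f+\sigma f^2$ we have
\[
Lf_R=\mu f+2\sigma|\nabla f|^2+\sigma\big(2\mu+\tfrac12-|A|^2\big)f^2 .
\]
By the Hopf lemma this is positive on all of $\bar D_R$ when $\sigma>0$ is small. The normal component of $\mathbf H-x^\perp/2$ on the graph of $\eps f_R$ is $\eps Lf_R+O(\eps^2)$. This proves (1) for small $\eps_R$, and we may assume $\bar U_R\subseteq B_{R+1}\cap\{|d|<\delta_0\}$.

Suppose that $S$ meets $U_R$. The set $S\cap\bar U_R$ is compact and disjoint from $\Sigma$, so $s/f_R(p)$ attains a minimum $\eps\in(0,\eps_R)$ on it. At the minimum point the function $\eps f_R(p)-s$ has a local maximum on $S$, while $Q(\eps f_R(p)-s)>0$ by (1). This contradicts the assumption that $S$ is static.
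\end{proof}

Define $\Omega_+$ to be the closure of the union of all static sets contained in $\Int\Omega_-$.

\begin{prop}\label{StaticProp}
The set $\Omega_+$ is static and is contained in $\Int\Omega_-$. There is a constant $\Lambda$ such that
\begin{equation}\label{DecayEqn}
d\le\Lambda(1+r)^{-4}\quad\text{on }\Omega_-\setminus\Omega_+ .
\end{equation}
\end{prop}

\begin{proof}
The closure of a union of static sets is static. By Lemma \ref{LensLem}, $\Omega_+$ misses the open neighborhood $\bigcup_RU_R$ of $\Sigma$, so it lies in $\Int\Omega_-$.

Choose a smooth nondecreasing function $\beta\colon[0,\infty)\to[0,3]$ with $\beta(s)=s$ on $[0,1]$, $\beta$ constant on $[3,\infty)$ and $|\beta''|\le1$. Note that $|\beta''|\le\beta$. For large $\lambda$ put
\[
\eta=\lambda r^{-4},\qquad g=\beta(d)-\eta,\qquad S=\{x\in\Omega_-\setminus\{0\}:g(x)\ge0\}.
\]
Then $S$ is a closed subset of $\Int\Omega_-$ on which $r^4\ge\lambda/3$. It suffices to prove that $S$ is static. For then $\beta(d)<\lambda r^{-4}$ on $\Omega_-\setminus\Omega_+$, which gives \eqref{DecayEqn}.

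Consider a point where $g=0$, so that $\beta(d)=\eta$. In what follows, all terms with a factor $\beta'$ or $\beta''$ are absent if $d\ge3$. The two terms of $\nabla g=\beta'\nabla d+4\eta r^{-1}\nabla r$ are almost orthogonal, so $\nabla g\ne0$ and $|\nabla g|\ge\beta'/2$. Let $\nu=\nabla g/|\nabla g|$ and let $\nu'$ be its component orthogonal to $\nabla d$. Then $\beta'|\nu'|\le8\eta/r$, and hence
\[
\beta'|\nabla^2d(\nu,\nu)|=\beta'|\nabla^2d(\nu',\nu')|\le C\eta r^{-2}.
\]
Also $|\nabla^2\eta|\le C\eta r^{-2}$ and $-\frac x2\cdot\nabla\eta=2\eta$. With \eqref{DistEqn} we obtain
\[
Qg\ge\beta'Qd-|\beta''|+2\eta-C\eta r^{-2}\ge(1-Cr^{-2})\eta>0
\]
when $\lambda$ is large. So $S$ is static.
\end{proof}

\section{Approximation by compact flows}\label{ApproxSec}

\begin{prop}\label{ApproxProp}
For each large integer $i$ there is a compact flow $K_i(\cdot)$, in a torus containing $B_{i+3}$, whose weight equals $\phi$ on $B_i$ and which satisfies:
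\begin{enumerate}
\item in $B_i$, the region $K_i(0)$ is obtained from $\Omega_-$ by moving $\Sigma$ to the normal graph of a positive function of $C^1$ norm at most $i^{-2}$;
\item $\Omega_+\cap B_i\subseteq K_i(t)\cap B_i\subseteq\Int\Omega_-$ for all $t\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $G$ be obtained from $\Omega_-$ by moving $D_{i+3}$ to the graph of $\eps f_{i+3}$, where $\eps<\eps_{i+3}$ is so small that $\|\eps f_{i+3}\|_{C^1}\le i^{-2}$. By Lemma \ref{LensLem}, $G$ is smooth and strictly $\phi$-mean-convex in $B_{i+2}$, and $\Omega_+\subseteq\Int G$. Rounding off the corners of $\bar B_{i+3/2}\setminus\Int G$ in any way, we get a compact region
\[
V\subseteq B_{i+2}\setminus\Omega_+\qquad\text{with}\qquad V\cap B_{i+1}=B_{i+1}\setminus\Int G .
\]
Let $d_V$ be the signed distance to $\partial V$, positive inside $V$. Let $\zeta\ge0$ be a smooth function that is positive on $\partial V\setminus B_{i+1}$ and has compact support in $B_{i+2}\setminus(\bar B_i\cup\Omega_+)$, close to $\partial V$. Replacing $\phi$ by $\psi=\phi+\lambda\zeta d_V$ adds $\lambda\zeta$ to the weighted mean curvature of the complement of $V$. So this complement is strictly $\psi$-mean-convex for large $\lambda$. Place $B_{i+3}$ in a large torus $\T$, extend $\psi$ smoothly to $\T$, and let $K_i(\cdot)$ be the compact flow of $\T\setminus\Int V$, with arrival time $w_i$.

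Item (1) and the second inclusion in (2) are clear. The set $S=\T\setminus(B_{i+2}\setminus\Omega_+)$ is disjoint from $V$ and from the support of $\zeta$. Near its boundary it is the union of the static sets $\Omega_+$ and $\R^{n+1}\setminus B_{i+2}$, so $S\times\R$ is a weak $\psi$-flow. By avoidance, $S$ never meets $\{w_i\le t\}$. This is the first inclusion in (2).
\end{proof}

Fix $\rho_0\in(0,\gamma]$ so small that, for every $p\in\Sigma$ and $\rho(p)=\rho_0/(1+|p|)$, the set $\Sigma\cap B_{2\rho(p)}(p)$ is a graph over $T_p\Sigma$ with slope at most $\gamma/8$. By \eqref{DecayEqn} there is an $R_1$ such that
\[
B_{\rho(p)}(p)\cap\{d\ge\gamma\rho(p)/2\}\subseteq\Omega_+\qquad\text{for }p\in\Sigma\setminus B_{R_1}.
\]
Since $\Omega_+$ is closed and misses $\Sigma$, we can also fix $\delta\in(0,\delta_0)$ such that $\delta\le\gamma\rho(p)/2$ for $|p|\le R_1$ and such that
\[
P=\{d\ge\delta\}\setminus\Omega_+
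\]
is nonempty. By \eqref{DecayEqn}, $P$ is bounded.

\begin{lem}\label{GraphLem}
Let $i$ be large, $p\in\Sigma\cap B_{i-1}$ and $t_0\ge1$. If $|p|\ge R_1$, or if $P\subseteq K_i(t_0)$, then the conclusion of Lemma \ref{FlatLem} holds for $K_i(\cdot)$ at $(p,t_0)$, with $\rho=\rho(p)$ and with the $y_{n+1}$-axis in the direction $-\nN(p)$.
\end{lem}

\begin{proof}
Take for $g$ the function whose graph is $\partial K_i(0)$. It satisfies the required bounds by Proposition \ref{ApproxProp}(1), since $\rho(p)\ge\rho_0/i$. The points of $B_{\rho}(p)$ with $y_{n+1}\le-\gamma\rho$ have $d\ge\gamma\rho/2$. They lie in $\Omega_+$ if $|p|\ge R_1$, and in $\Omega_+\cup P$ otherwise. In both cases they lie in $K_i(t)$ for all $t\le t_0$.
\end{proof}

Wherever Lemma \ref{GraphLem} applies, $\partial K_i(t)$ is therefore a single normal graph over $\Sigma$, with $K_i(t)$ on the side determined by $\nN$. The derivatives of the graph function are locally bounded, independently of $i$ and $t$.

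\begin{prop}\label{LimitProp}
The sets $K_i(\infty)$ converge to $\Omega_+$. Moreover, $\Omega_+$ is a region, and its boundary $\Sigma_+$ is a smooth stable self-expander.
\end{prop}

\begin{proof}
The set $K_i(\infty)\cap B_i$ is static in $B_i$ and lies in $\Int\Omega_-$. Hence $\limsup K_i(\infty)$ is static, and it lies in $\Int\Omega_-$ by Lemma \ref{LensLem}. So it is contained in $\Omega_+$. As $\Omega_+\cap B_i\subseteq K_i(\infty)$, the first assertion follows.

For $R<i$, Theorem \ref{CompactThm}\eqref{C4} with $K'=K_i(t)\cup(K_i(0)\cap\bar B_R)$ gives
\[
E[\partial K_i(t)\cap B_R]\le E[\partial K_i(0)\cap\bar B_R]+E[\partial B_R]\le C(R).
\]
By Theorem \ref{CompactThm}\eqref{C5}, the $\partial K_i(\infty)\cap B_i$ are therefore smooth stable minimal hypersurfaces for the metric $e^{r^2/(2n)}dx^2$, with locally bounded area. For $n\le6$, the theorem of Schoen and Simon \cite{SchoenSimon} states that such a sequence has a subsequence converging smoothly, with finite multiplicity, to a smooth, properly embedded, stable minimal hypersurface $\Gamma$.

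Clearly $\Gamma\subseteq\Omega_+$. A point of $\Omega_+\setminus\Gamma$ has a neighborhood that misses $\partial K_i(\infty)$ along the subsequence, and this neighborhood lies in $K_i(\infty)$ and hence in $\Omega_+$. So $\partial\Omega_+\subseteq\Gamma$. It follows that the number of sides of $\Gamma$ occupied by $\Omega_+$ is locally constant on $\Gamma$. Outside a large ball this number is one, by Lemma \ref{GraphLem}. Every component of $\Gamma$ is unbounded, so the number is one everywhere. Thus $\Omega_+$ is a region with boundary $\Gamma$.
\end{proof}

\section{Capping off the ends}\label{CapSec}

We now show that a monotone flow with smooth ends and a smooth past is, locally, a compact flow. The flow is described by two semicontinuous arrival times, which are not assumed to agree in the interior.

\begin{prop}\label{CapProp}
Let $u^-\le u^+$ be functions from $\R^{n+1}$ to $[-\infty,\infty]$, respectively lower and upper semicontinuous, such that $t\mapsto\{u^+\ge t\}$ and $t\mapsto\{u^-\le t\}$ are expander weak flows on $\R$. Suppose there are $R_0,C_0>0$ such that:
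\begin{enumerate}
\item[(a)] $u^+(x)=u^-(x)$ if $|x|>R_0$ or $u^-(x)<0$. Near any such point at which it is finite, the common value $u$ is smooth, with $\nabla u\ne0$ and $Qu=-1$.
\item[(b)] Where $r>R_0$ and $u$ is finite, $\nabla u$ is not parallel to $x$ and $|\nabla u|^{-1}\le C_0r$.
\end{enumerate}
Then $u^+=u^-$ everywhere, so $u$ is continuous. Moreover, for all $a<0<b$ there is a compact flow $K(\cdot)$, with weight equal to $\phi$ on $B_{R_0+2}$, such that
\[
\{u\ge t\}\cap B_{R_0+2}=K(t-a)\cap B_{R_0+2}\qquad\text{for }a\le t\le b.
\]
\end{prop}

\begin{proof}
Fix $a<0<b$ and put $R=(R_0+3)e^{C_0(b-a+2)}$.

\emph{Step 1: closing up the leaves.} Choose a smooth nondecreasing function $\theta$ with $\theta(s)=s$ for $s\le b+2$ and $\theta$ constant for $s\ge b+3$, and extend it continuously to $[-\infty,\infty]$. Choose a smooth function $\chi$ with $\chi=0$ on $[0,R]$, $\chi'>0$ on $(R,\infty)$ and $\chi\to\infty$. Set
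\[
\hat u^\pm=\theta(u^\pm)-\chi(r).
\]
The set $\{\hat u^+\ge a-1\}$ is compact. Where $r>R_0$ the two functions agree and are continuous, and we write $\hat u$. Near the compact set
\[
W=\{r\ge R_0+1,\ a-1\le\hat u\le b+1\}
\]
the function $\hat u$ is smooth, with gradient $\theta'(u)\nabla u-\chi'(r)\nabla r$, the first term being zero where $u=\infty$. By (b) the two terms cannot cancel. They vanish together only if $u\ge b+2$ and $r\le R$, which does not happen in $W$. So $\nabla\hat u\ne0$ on $W$.

\emph{Step 2: choosing the weight.} On $W$ put
\[
Y=\frac{\nabla\hat u}{|\nabla\hat u|^2},\qquad e=-\frac{1+Q\hat u}{|\nabla\hat u|^2}.
\]
In $W\cap B_R$ we have $\hat u=u$, so there $e=0$ and $|Y|\le C_0r$. Since $Y\hat u=1$, each integral curve of $Y$ in $W$ is defined for a time at most $b-a+2$. By the choice of $R$, no such curve meets both $\bar B_{R_0+2}$ and $\{r\ge R\}$.

The maximal integral curves that miss $\bar B_{R_0+2}$ run from the level $a-1$ to the level $b+1$ and fill a relatively open set $W_1\subseteq W$. On $W_1$, solve $Y\xi=e$ with $\xi=0$ on the level $a-1$. The solution vanishes except on the curves that meet $\{r\ge R\}$, and these fill a compact subset of $W_1$. So $\xi$ extends by zero to a smooth solution of $Y\xi=e$ on $W$. Extend it further to a smooth function on $\R^{n+1}$ that vanishes on $B_{R_0+2}$. The weight $\psi=\phi+\xi$ satisfies
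\[
Q_\psi\hat u=Q\hat u+|\nabla\hat u|^2\,Y\xi=-1\quad\text{on }W.
\]

\emph{Step 3: comparison.} For $a-1<t<b+1$, the families $\{\hat u^+\ge t\}$ and $\{\hat u^-\le t\}$ are weak $\psi$-flows. In $B_{R_0+2}$ they are the given weak flows, and where $r>R_0+1$ they are bounded by a smooth $\psi$-flow. By (a) and Step 2, $K=\{\hat u^+\ge a\}$ is a compact, strictly $\psi$-mean-convex region with
\[
\partial K=\{\hat u^+=a\},\qquad\Int K=\{\hat u^->a\}.
\]
Place a large ball in a torus and extend $\psi$. Let $K(\cdot)$ be the compact flow of $K$, and let $w$ be its arrival time plus $a$.

Let $0<\tau<1$. The weak flows $\{\hat u^+\ge t+\tau\}$ and $\{w\le t\}$ are disjoint at $t=a$, and so are $\{w\ge t+\tau\}$ and $\{\hat u^-\le t\}$. By avoidance both pairs are disjoint for $a\le t\le b$. Letting $\tau\to0$, we find that on $K$
\[
\hat u^+\le w\ \text{ wherever }w\le b,\qquad w\le\hat u^-\ \text{ wherever }\hat u^-\le b.
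\]
Since $\hat u^-\le\hat u^+$, the three functions coincide at every point of $K$ at which one of them is at most $b$. On $B_{R_0+2}$ we have $\hat u^\pm=\theta(u^\pm)$, and $a$ and $b$ are arbitrary. Together with (a), this proves both assertions.
\end{proof}

\section{Existence of the Morse flow line}\label{MorseSec}

\subsection{The connected case}
Let $w_i$ be the arrival time of $K_i(\cdot)$ and set
\[
T_i=\min_{\bar P}w_i .
\]
For large $i$ we have $P\subseteq K_i(T_i)$, and $T_i$ is finite by Proposition \ref{LimitProp}. The flows cannot reach $P$ quickly, as the next lemma shows. Let
\[
m_i(t)=\max\{d(x):|x|\le i-1,\ w_i(x)\le t\}.
\]

\begin{lem}\label{GrowthLem}
We have $T_i\to\infty$. For each $t\le0$, $m_i(T_i+t)\ge\delta e^{ct}$ when $i$ is large.
\end{lem}

\begin{proof}
Fix $s\in[0,T_i]$ and maximize $f=e^{-c\tau}d$ over the compact set
\[
\{(x,\tau):|x|\le i-1,\ s\le\tau\le T_i,\ w_i(x)\le\tau\}.
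\]
This set contains a point of $\bar P\times\{T_i\}$, so the maximum is at least $\delta e^{-cT_i}$. On it $d\le\delta$, because $B_i\cap\{d>\delta\}\subseteq\Int K_i(T_i)$. At a maximum point with $|x|<i-1$ and $\tau>s$, property (W2) for the weak flow $\{w_i\le\tau\}$ would give $-cd\ge Qd$, contrary to \eqref{DistEqn}. At a maximum point with $|x|=i-1$ we have $d\le\Lambda i^{-4}$, by \eqref{DecayEqn} and Proposition \ref{ApproxProp}(2). Hence
\[
\delta e^{-c(T_i-s)}\le\max\{m_i(s),\Lambda i^{-4}\}.
\]
Since $m_i(0)\le i^{-2}$, the choice $s=0$ shows that $T_i\to\infty$. The choice $s=T_i+t$ gives the second claim.
\end{proof}

By Lemma \ref{GraphLem}, along a subsequence the hypersurfaces $\partial K_i(T_i+t)$ converge smoothly, as normal graphs over
\[
\big(\Sigma\times(-\infty,0]\big)\cup\big((\Sigma\setminus\bar B_{R_1})\times\R\big),
\]
to the graph of a function $v$. This graph is a smooth EMCF, with $v\ge0$ and $\partial_tv\ge0$. For $t\le0$ we have $v\le\delta$.

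\begin{lem}\label{AncientLem}
The function $v$ has the following properties.
\begin{enumerate}
\item $v(\cdot,t)\to0$ in $C^\infty_{loc}(\Sigma)$ as $t\to-\infty$.
\item $\partial_tv>0$, and hence $v>0$.
\item At the point over $p$, the position, unit normal and second fundamental form of the graph differ from those of $\Sigma$ at $p$ by $O(|p|^{-2})$ as $|p|\to\infty$, uniformly in $t\in\R$.
\end{enumerate}
\end{lem}

\begin{proof}
By monotonicity and the uniform estimates, $v(\cdot,t)$ converges smoothly as $t\to-\infty$ to a function $v_{-\infty}$ with values in $[0,\delta]$, whose graph is a self-expander. If $v_{-\infty}>0$ everywhere, this graph bounds a static region in $\Int\Omega_-$ that contains $P$. That is impossible, since $P$ is nonempty and disjoint from $\Omega_+$. So $v_{-\infty}$ vanishes somewhere. As $\Sigma$ is connected, it vanishes identically by the strong maximum principle. This proves (1).

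The function $\partial_tv\ge0$ solves a linear parabolic equation. If it vanishes at $(p,t_0)$, the strong maximum principle shows that it vanishes on $\Sigma\times(-\infty,t_1]$, where $t_1=\min\{t_0,0\}$. Then $v(\cdot,t_1)=0$ by (1). On the other hand, by Lemma \ref{GrowthLem} and \eqref{DecayEqn}, the values $m_i(T_i+t_1)\ge\delta e^{ct_1}$ are attained in a fixed bounded set. So $\sup v(\cdot,t_1)\ge\delta e^{ct_1}$. This contradiction proves (2).

For (3), write the flow and $\Sigma$ as graphs over $T_p\Sigma$ in $B_{\rho(p)/2}(p)$. The two functions solve the same quasilinear parabolic equation. By Lemma \ref{GraphLem} and since $\rho(p)|p|\le1$, their difference solves a linear parabolic equation whose coefficients are uniformly controlled at scale $\rho(p)$. The difference is $O(|p|^{-4})$ by \eqref{DecayEqn}. By the Schauder estimates its derivatives of order $j\le2$ are $O(|p|^{-4}\rho(p)^{-j})=O(|p|^{j-4})$.
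\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm} when $\Sigma_-$ is connected]
Put $u_i=w_i-T_i$ and, along the subsequence chosen above,
\[
u^+(x)=\limsup_{i\to\infty,\ y\to x}u_i(y),\qquad u^-(x)=\liminf_{i\to\infty,\ y\to x}u_i(y).
\]
The spacetime sets $\{u^+\ge t\}$ and $\{u^-\le t\}$ are the upper limits of $\{u_i\ge t\}$ and $\{u_i\le t\}$, so they are expander weak flows. Where $t<0$ or $r>R_0$, with $R_0$ large, they are the two closed sides of the graph of $v$. Since $\partial_tv>0$, hypothesis (a) of Proposition \ref{CapProp} follows from the implicit function theorem. Hypothesis (b) follows from Lemma \ref{AncientLem}(3): far out, the normal to the graph is almost orthogonal to $x$, and $|\nabla u|^{-1}=|\mathbf H-x^\perp/2|\le C_0r$. Therefore $u=u^+=u^-$ is continuous and $u_i\to u$ locally uniformly, as maps to $[-\infty,\infty]$. Define
\[
\Omega=\{(x,t):u(x)\ge t\},\qquad M(t)=\partial\Omega(t).
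\]

\emph{Monotonicity and regularity.} The set $\Omega$ is an expander weak flow, and it is strictly monotone because $u$ is continuous. Where $r>R_0$ it is bounded by a smooth EMCF with nonzero speed. In $B_{R_0+2}$, on each bounded time interval, it coincides with a compact flow, by Proposition \ref{CapProp}. So $M(t)=\{u=t\}$ by Theorem \ref{CompactThm}\eqref{C1}, which gives the partition property. The remaining conditions for strong regularity are local in spacetime, Brakke's inequality being so by a partition of unity. They follow from Theorem \ref{CompactThm}\eqref{C2} and \eqref{C3}.

\emph{Spatial infinity.} The errors in Lemma \ref{AncientLem}(3) are $o(|p|^{-1})$. Hence, as $\lambda\to0^+$, the dilates $\lambda M(t)$ converge in $C^2_{loc}(\R^{n+1}\setminus\{0\})$ to the same limit $\cC$ as $\lambda\Sigma$, uniformly in $t$. Thus $\Omega$ is asymptotic to $\cC$.

\emph{The backward limit.} For $t<0$, $M(t)$ is the graph of $v(\cdot,t)>0$. By Lemma \ref{AncientLem}(1), $M(t)\to\Sigma_-$ smoothly as $t\to-\infty$, and $\bigcup_t\Omega(t)=\Int\Omega_-$.

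\emph{The forward limit.} The set $\bigcap_t\Omega(t)=\{u=\infty\}$ is static and lies in $\Int\Omega_-$, so it is contained in $\Omega_+$. It contains $\Omega_+$ by Proposition \ref{ApproxProp}(2). So it equals $\Omega_+$, and by Proposition \ref{LimitProp} its boundary $\Sigma_+$ is a smooth stable self-expander. Also, $M(t)$ eventually misses each compact set disjoint from $\Sigma_+$.

Given $p\in\Sigma_+$, choose $\rho\le\gamma/(1+|p|)$ and coordinates centered at $p$ such that $B=B_\rho(p)$ satisfies $\bar B\subseteq\Int\Omega_-$ and
\[
\bar B\cap\{y_{n+1}\le-\gamma\rho\}\subseteq\bar B\cap\Omega_+\subseteq\{y_{n+1}<\gamma\rho\}.
\]
On the compact set $\bar B\cap\{y_{n+1}\ge\gamma\rho\}$ we have $u<t_1$ for some $t_1\in\R$, and so $u_i<t_1$ for large $i$. Hence Lemma \ref{FlatLem}, with $g\equiv\gamma\rho$, applies to $K_i(\cdot)$ at all times after $T_i+t_1+1$. Letting $i\to\infty$, we see that for $t>t_1+1$ the set $M(t)$ is a single graph near $p$, with derivative bounds independent of $t$. Therefore $M(t)\to\Sigma_+$ in $C^\infty_{loc}$ as $t\to\infty$. Since the asymptotics of $M(t)$ are uniform in $t$, $\Sigma_+$ is asymptotic to $\cC$.

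Finally, a closed set $\Omega'\subseteq\Int\Omega_-$ bounded by a smooth self-expander is static, so it lies in $\Omega_+$ by definition.
\end{proof}

\subsection{The general case}\label{GeneralSec}
Different components of $\Sigma_-$ may need different time translations, so we flow them separately and check that the flows stay apart.

\begin{proof}[Proof of Theorem \ref{MainThm}]
The finitely many components of $\Omega_-$ are disjoint closed sets and can be treated one at a time. So assume that $\Omega_-$ is connected. Let $\Sigma^1,\dots,\Sigma^k$ be the components of $\Sigma_-$. They are asymptotic to cones $\cC^1,\dots,\cC^k$ that meet only at the origin and have union $\cC$. Each $\Sigma^j$ divides $\R^{n+1}$ into two regions. Let $\Omega^j_-$ be the one containing $\Omega_-$ and let $V^j_-$ be the other. The $V^j_-$ are pairwise disjoint and $\Omega_-=\bigcap_j\Omega_-^j$.

The connected case, applied to $\Omega^j_-$, gives a flow line $\Omega^j$ with forward limit $\Omega^j_+$. Put $V^j_+=\R^{n+1}\setminus\Int\Omega^j_+$. We claim that the $V^j_+$ are also pairwise disjoint.

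Let $l\ne j$ and let $S\subseteq\Int\Omega^j_-$ be any region bounded by a self-expander asymptotic to $\cC^l$. Then $S\subseteq\Omega^j_+$, by the last assertion of the theorem. If $S$ touched $\partial\Omega^j_+$, the strong maximum principle would give a common component of $\partial S$ and $\partial\Omega^j_+$. This component would be unbounded, which is impossible as $\cC^l\cap\cC^j=\{0\}$. So $S$ is disjoint from $V^j_+$. Taking $S=V^l_-$ shows that $V^j_+\subseteq\Int\Omega^l_-$. We may therefore exchange $j$ and $l$ and take $S=V^j_+$, which proves the claim.

Now let $\Omega=\bigcap_j\Omega^j$. It agrees with $\Omega^j$ near $V^j_+\times\R$ and contains the complement of $\bigcup_jV^j_+\times\R$. Hence it is a strictly monotone expander Morse flow line from $\Sigma_-$ to the stable self-expander $\Sigma_+=\bigcup_j\partial\Omega^j_+$, and $\cl\bigcup_t\Omega(t)=\Omega_-$. A set $\Omega'$ as in the theorem lies in every $\Int\Omega^j_-$, and hence in $\bigcap_j\Omega^j_+=\bigcap_t\Omega(t)$.
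\end{proof}

\end{document}
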